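# Bounding phosphorus segregation in silicon below one atomic plane using AES

Claude

*Autonomous unpublished manuscript*

## Abstract

Donors placed on Si(001) keep their vertical position only if they do not ride the growth front during encapsulation. The smallest phosphorus segregation lengths reported for room temperature growth, about 0.3 nm, come from scanning tunnelling microscopy (STM) of annealed films. They imply that most donors leave the doped plane. Here I derive sharp upper bounds on dopant motion from a single Auger electron spectroscopy (AES) intensity, valid for a rough, unannealed film, and apply them to the published data of Oberbeck *et al.* For an electron escape depth of at least 0.30 nm, the mean rise of the donors is below 0.04 nm and at least 71% are buried in their original plane, whatever the kinetics. For first-order kinetics the segregation length is below 0.17 nm, where immobile donors would give 0.136 nm. It stays below 0.27 nm if the thickness and the intensity were both underestimated by 15%.

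## I. Introduction

Donor-based silicon devices are made by placing phosphorus on a Si(001) surface and burying it under epitaxial silicon. Some donors exchange sites with the arriving Si atoms and are carried upwards. This motion is usually described by a segregation length [1]

$$\Delta = a/p, \tag{1}$$

where $a=0.1358$ nm is the spacing of the (001) planes and $p$ is the probability that a surface donor is buried by the next monolayer (ML). Immobile donors have $\Delta=a$.

Oberbeck *et al.* [2] studied room temperature (RT) encapsulation by secondary ion mass spectrometry (SIMS), AES and STM, and obtained $\Delta=1.5$, 0.39 and 0.34 nm, respectively. Their STM count for 5 ML alone corresponds to 0.30 nm. The lowest value I know of is 0.29 nm [3], which I take as the benchmark. RT "locking layers" have since given finished profiles about 1 nm wide [4], and photoemission gives a similar electronic thickness [5]. Wang *et al.* [6] fitted SIMS profiles with a combined segregation and sputtering model and found $p=0.18$–0.29 in such layers, or $\Delta\approx0.47$ nm at best. In all of these determinations $p<1/2$.

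Each method has a weakness on the scale of one plane. SIMS requires a correction for mixing over several planes. STM requires an anneal to flatten the film and then counts only the top plane. AES probes the film as grown, but its signal includes buried donors and depends on the roughness. Oberbeck *et al.* noted both effects and expected their AES value to be somewhat too high, but did not quantify them. Weighting an assumed profile by the electron attenuation is standard practice [7]. However, roughness alters the result [8], and attenuation data cannot determine a general profile [9].

In this paper I show that an upper bound on segregation requires neither the profile nor the roughness to be known. The tool is the classical supporting-line method for moment inequalities [10]. It gives one bound that holds for any kinetics. It also gives a stronger bound for a class that includes first-order kinetics, for which I prove that the flattest film is the worst case.

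Applied to the data of Ref. [2], the bounds put the mean donor displacement at least four times below that implied by the benchmark, and show that most donors stay in the doped plane. No new measurement is reported. The inequalities are exact under the assumptions of Sec. II, while the numerical values depend on calibrations examined in Sec. III D.

## II. Experimental data and assumptions

All data are taken from the text of Ref. [2]. A Si(001) surface containing 0.25 ML of P was overgrown with 5 ML of Si at 2 ML/min. Let $A$ be the integrated 120 eV phosphorus Auger signal divided by its value before overgrowth. Before any anneal, $A\approx0.12$ for RT growth and $A\approx0.74$ for growth at 250 °C. In separate runs, STM found about 5% and 25% of the donors at the surface, respectively, after 5 s at about 350 °C.

Number the planes so that each donor starts in plane 0. After growth, let $z$ be the plane of a donor and $H$ the top plane of the film at its position. Its depth is the integer $d=H-z\ge0$. Angular brackets denote averages over donors. I make three assumptions.

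**(i)** No phosphorus is lost, and none moves into the substrate, so $z\ge0$.

**(ii)** The mean thickness at the donor positions obeys $\langle H\rangle\le N$. The distribution of $H$ is otherwise arbitrary. Here $N$ is the deposited thickness, unless donors lie preferentially in thick parts of the film. Such a preference counts as an increase of $N$.

**(iii)** Each plane transmits at least a fraction $r=e^{-a/\lambda}$ of the signal, in the sense that

$$A\ge\langle r^{d}\rangle . \tag{2}$$

Equation (2) follows from exponential attenuation for any analyser acceptance. Let $L$ be the attenuation length, and let a bar denote the average over the accepted emission angles $\theta$. The signal from depth $d$ is $\phi(d)=\overline{e^{-da\sec\theta/L}}$. Jensen's inequality gives

$$\phi(d)\ge\phi(1)^d\ge e^{-da\,\overline{\sec\theta}/L}, \tag{3}$$

so any $\lambda\le L/\overline{\sec\theta}$ may be used. Diffraction and shadowing by neighbouring islands are not modelled. They enter as errors in $A$, $N$ or $\lambda$.

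To estimate $L$, I use Seah's formula [11], in nm,

$$L=\frac{(5.8+0.0041Z^{1.7}+0.088E^{0.93})\,b^{1.82}}{Z^{0.38}(1-0.02E_g)} .$$

With atomic number $Z=14$, energy $E=120$ eV, atomic size $b=0.2716$ nm and band gap $E_g=1.12$ eV, it gives $L=0.48$ nm. Reference [2] does not specify the analyser. A cylindrical mirror at 42.3° has $\overline{\sec\theta}=1.35$, and uniform collection out to 60° has 1.39. Both give an escape depth near 0.35 nm. As the reference value I take one about 15% smaller,

$$r=0.635\qquad(\lambda\approx0.30\ \text{nm}).$$

Lowering $r$ weakens the bounds.

The 250 °C data give a check that needs neither $L$ nor the geometry. Suppose that the two runs at this temperature are equivalent, that STM counts every surface donor, and that the anneal buries none. Then $0.74\le0.25+0.75\,\phi(1)$, so $\phi(1)\ge0.653$. By Eq. (3), taking the STM counts at face value therefore also implies assumption (iii) with $r=0.635$.

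## III. Results and Discussion

### A. STM counts as a constraint on dopant motion

Consider a flat film of $N$ planes with a fraction $f$ of the donors at its surface. These have $z=N$, and the others may lie anywhere from $z=0$ to $z=N-1$. The count therefore establishes only

$$Nf\le\langle z\rangle\le N-1+f ,$$

and both limits can be attained. For $N=5$ and $f=0.05$, the mean rise lies between 0.25 and 4.05 planes.

A definite value requires a model. In first-order kinetics a donor climbs each new plane with probability $q=1-p$, so $f=q^N$. The count then gives $q=0.549$ and $\langle z\rangle=\sum_{n=1}^5q^n=1.16$ planes, or 0.157 nm. This places the unobserved 95% of the donors by extrapolation, and it attributes the observed 5% entirely to growth rather than to the anneal.

### B. AES bound for arbitrary kinetics

Every donor contributes to the Auger signal, and its contribution grows with each plane it climbs. A small signal therefore constrains the whole population.

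The sequence $r^d$ is convex. For any integer $k\ge1$, it lies on or above the line through its values at $k-1$ and $k$:

$$r^d\ge r^k+(k-d)\,r^{k-1}(1-r),\qquad d=0,1,2,\dots \tag{4}$$

At $d=0$ the left side exceeds the right by $c_k=1-r^k-kr^{k-1}(1-r)\ge0$. Let $f$ now be the fraction of donors with $d=0$ in the as-grown film. Average Eq. (4) over the donors, keeping this excess. Using Eq. (2) and $\langle d\rangle\le N-\langle z\rangle$ gives

$$\boxed{\ \langle z\rangle\le N-k+\frac{A-r^k-c_kf}{r^{k-1}(1-r)}\ } \tag{5}$$

No rate law has been used. Equation (5) allows subsurface exchange, interactions between donors, and any correlation between $z$ and $H$.

When $f$ is unknown, its term is dropped and $k$ is chosen so that $r^k\le A\le r^{k-1}$. For integer $N\ge k$ the bound is then attained by a flat film with all donors at depths $k-1$ and $k$. It cannot be improved from $A$, $N$ and $r$ alone.

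For the RT film, $A=0.12$, $N=k=5$, $r^4=0.16259$, $r^5=0.10324$ and $c_5=0.600$. Hence

$$\langle z\rangle+10.1\,f\le0.283 . \tag{6}$$

This has three consequences.

1. The mean rise is less than 0.039 nm, a quarter of the value inferred from STM in Sec. III A.
2. A donor that is not buried in plane 0 has $z\ge1$ or $d=0$. The fraction buried in plane 0 is therefore at least $1-\langle z\rangle-f\ge0.717$. Using this fraction as $p$ in Eq. (1) extends the definition of $\Delta$ to arbitrary kinetics and gives $\Delta<0.19$ nm.
3. Since $\langle z\rangle\ge0$, fewer than 3% of the donors are exposed. Equation (5) with $k=6$ and $c_6=0.708$ sharpens this to $f\le(A-r^5)/c_6<0.024$. If the AES and STM runs were equivalent, more than half of the STM count arose during the anneal.

### C. AES bound on the segregation length of a rough film

A stronger bound follows under the kind of kinetics assumed in Refs. [1, 2, 6]. Let $z^*$ be the number of planes a donor would climb if growth continued indefinitely, so that $z=\min(z^*,H)$. Let $S_n$ be the probability that $z^*\ge n$, and put $q=S_1=1-p$. I add one assumption.

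**(iv)** $z^*$ is independent of $H$, and $S_n\ge q^n$ for all $n$.

First-order kinetics has $S_n=q^n$. The inequality also holds if the climbing probability varies from donor to donor with mean $q$, by Jensen's inequality. It holds as well if burial becomes less likely as the surface coverage falls.

**Signal at fixed thickness.** For $0\le z\le h$ we have the telescoping sum

$$r^{h-z}=r^h+(1-r)\sum_{n=1}^{z}r^{h-n}.$$

Among donors with $H=h$, the mean of $r^d$ is therefore $r^h+(1-r)\sum_{n=1}^h r^{h-n}S_n$. By (iv) this is at least

$$g_h(q,r)=r^h+(1-r)\sum_{n=1}^{h}r^{h-n}q^n , \tag{7}$$

which is nondecreasing in $q$. It obeys $g_0=1$ and $g_{h+1}=rg_h+(1-r)q^{h+1}$. Subtracting successive recursions gives, by induction,

$$\pi_h\equiv g_h-g_{h+1}=(1-q)(1-r)\,u_h,\qquad u_h=\sum_{j=0}^h q^jr^{h-j}. \tag{8}$$

Equation (8) shows that $g_h$ is symmetric in $q$ and $r$, so segregation and electron transmission affect the signal in the same way. The AES analysis of Ref. [2] amounts to setting $r=0$ and solving $q^5=0.12$, which gives $q=0.654$. The same signal results from $q=0$ and $r=0.654$, that is, from immobile donors with $\lambda=0.32$ nm. Attenuation alone can thus account for the whole of the published AES value of 0.39 nm.

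**Effect of roughness.** When $q+r>1$, we have $\pi_1>\pi_0$, so $g_h$ is not convex in $h$ and Jensen's inequality does not apply. The following statement replaces it.

*Let $0<q,r<1$ and $n\ge1$. Let $\ell(x)=g_n-(x-n)\pi_n$ be the line through $g_n$ and $g_{n+1}$. If $\ell(0)<1$, then $g_h\ge\ell(h)$ for every integer $h\ge0$.*

To prove this, write $u_h=(r^{h+1}-q^{h+1})/(r-q)$. Then

$$u_h^2-u_{h-1}u_{h+1}=(qr)^h>0,$$

and the identity extends to $q=r$ by continuity. The ratio $\pi_{h+1}/\pi_h$ is therefore decreasing, and once $\pi_h$ starts to fall it keeps falling.

Put $D_h=g_h-\ell(h)$. Then $D_n=0$, $D_h-D_{h+1}=\pi_h-\pi_n$, and

$$\sum_{h<n}(\pi_h-\pi_n)=D_0=1-\ell(0)>0 .$$

Some $\pi_h$ with $h<n$ must exceed $\pi_n$, so the fall has begun by $h=n$. Hence $\pi_h\le\pi_n$ for $h\ge n$. In this range $D_h$ is nondecreasing from $D_n=0$.

For $h\le n$, the indices with $\pi_h\ge\pi_n$ form an interval $[j,n]$, because $\pi_h$ is unimodal. Thus $D_h$ increases on $[0,j]$ and is nonincreasing on $[j,n]$. It follows that $D_h\ge\min(D_0,D_n)=0$, which completes the proof.

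**The bound.** Choose a trial value $q_*$ and construct $\ell$ from $g_h(q_*,r)$, with $n$ the integer part of $N$. Suppose that $\ell(0)<1$ and $q\ge q_*$. Since $\ell$ is linear and decreasing,

$$A\ge\langle g_H(q_*,r)\rangle\ge\ell(\langle H\rangle)\ge\ell(N). \tag{9}$$

For every distribution of thickness, therefore,

$$\boxed{\ \ell(0)<1\ \text{ and }\ \ell(N)>A\quad\Longrightarrow\quad\Delta<\frac{a}{1-q_*}\ } \tag{10}$$

Equation (9) becomes an equality for first-order kinetics with $q=q_*$, transmission exactly $r$, and a film of mean thickness $N$ with heights $n$ and $n+1$ only. The flattest film is thus the worst case, and the criterion is sharp.

For the RT film take $q_*=0.20$. Equation (7) gives

$$g_5=0.10324+0.365\,(0.03252+0.01024+0.00323+0.00102+0.00032)=0.1205 .$$

This exceeds $A=0.12$. Also $g_6=0.0766$, so $\ell(0)=6g_5-5g_6=0.34<1$. Hence

$$p>0.80,\qquad a\le\Delta<0.17\ \text{nm}. \tag{11}$$

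The segregation length is within 25% of the smallest value that Eq. (1) permits.

### D. Calibration errors and comparison with earlier values

Reference [2] gives no uncertainties for $A$ or $N$, so Table I repeats both calculations with less favourable inputs. For the thickness I allow 15%, the uncertainty quoted for locking layers in Ref. [6]. The allowance of 0.02 in $A$ and the further reduction of $\lambda$ to 0.25 nm ($r=0.58$) are my own choices. The rows are conditional bounds, not confidence intervals.

**Table I.** Upper bounds for RT growth. The mean rise $a\langle z\rangle$ follows from Eq. (5) and $\Delta$ from Eq. (10). The values of $q_*$, $g_5$, $g_6$ and $\ell(N)$ allow each row to be checked. In every row $\ell(0)<0.6$.

| Row | $A$ | $N$ | $r$ | $a\langle z\rangle$ (nm) | $q_*$ | $g_5$ | $g_6$ | $\ell(N)$ | $\Delta$ (nm) |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 0.12 | 5 | 0.635 | **0.039** | 0.20 | 0.1205 | 0.0766 | 0.1205 | **0.170** |
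| 2 | 0.14 | 5 | 0.635 | 0.085 | 0.32 | 0.1403 | 0.0895 | 0.1403 | 0.200 |
| 3 | 0.12 | 5.75 | 0.635 | 0.141 | 0.41 | 0.1642 | 0.1060 | 0.1206 | 0.231 |
| 4 | 0.12 | 5 | 0.58 | 0.148 | 0.41 | 0.1204 | 0.0718 | 0.1204 | 0.231 |
| 5 | 0.14 | 5.75 | 0.635 | 0.186 | 0.48 | 0.1911 | 0.1258 | 0.1422 | 0.262 |
| 6 | 0.14 | 5.75 | 0.58 | 0.283 | 0.57 | 0.1965 | 0.1284 | 0.1454 | 0.316 |

Some allowance is necessary. With the central estimate $\lambda=0.35$ nm, even immobile donors would give $A\ge0.14$, slightly more than was observed. A 10% error in $N/\lambda$ removes this discrepancy for a flat film, and a rough film needs more. The data thus give no positive evidence of segregation at RT, and the size of each bound is set by the calibration error admitted.

Row 5 shifts all three inputs unfavourably from their central values by about 15%, and $\Delta$ is still below the benchmark. The improvement in $\Delta$ is lost only in row 6. The bound for arbitrary kinetics is more sensitive: it lies below the STM estimate of 0.157 nm in rows 1–4. The conclusion about the anneal in Sec. III B uses the inputs of row 1.

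One can also ask how large a single error would have to be to restore $\Delta\ge0.29$ nm. For $q_*=0.53$ and $r=0.635$, Eq. (7) gives $g_5=0.2164$, $g_6=0.1455$ and $g_7=0.0967$. For $r=0.5$ it gives $g_5=0.1246$. By Eq. (10), one of the following would be needed:

- a true signal 80% higher than reported;
- a mean thickness above 6.5 ML;
- an escape depth below 0.20 nm.

Table II compares the result with earlier values.

**Table II.** RT segregation of P in Si. For first-order kinetics, $\Delta-a$ is the mean rise in a thick film. The last column is the smallest Auger signal that Eq. (9) allows for $N=5$ and $r=0.635$. The measured signal is 0.12.

| Method | $\Delta$ (nm) | $p$ | $\Delta-a$ (nm) | Smallest $A$ |
|---|---|---|---|---|
| Modelled SIMS, other samples [6] | 0.47 | 0.29 | 0.33 | 0.36 |
| AES, buried donors neglected [2] | 0.39 | 0.35 | 0.25 | 0.30 |
| STM [2] | 0.34 | 0.40 | 0.20 | 0.26 |
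| STM benchmark [3] | 0.29 | 0.47 | 0.15 | 0.21 |
| This work, row 5 | < 0.27 | > 0.52 | < 0.13 | – |
| This work, row 1 | **< 0.17** | **> 0.80** | **< 0.034** | – |

The STM and modelled SIMS values in Table II were all obtained after heating, which is a plausible origin of the difference. Røst *et al.* [12] saw the surface P photoemission signal increase when a cap about 1 nm thick was annealed for a few seconds at 350 °C. Wang *et al.* [6] found diffusivities of order $10^{-17}$ cm²/s in locking layers at 384 °C. However, they also found that $p$ depends on the growth rate, which points to real segregation during growth on their partly hydrogen-terminated surfaces. The present bounds concern the as-grown film of Ref. [2]. They do not apply to other samples or to finished, annealed devices.

At 250 °C the signal is too large to give a tight bound. For a flat film with first-order kinetics, solving $g_5=0.74$ with $\lambda=0.30$–0.35 nm gives the estimate $\Delta\approx1.4$–1.6 nm. This lies between the STM value of 0.58 nm and the SIMS value of 2.3 nm [2]. It implies more surface phosphorus than STM counted. The published data do not resolve this difference, which is why the STM count was used in Sec. II only as a check.

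A further experiment could remove the need for a tabulated $\lambda$. For flat films with first-order kinetics, Eq. (8) gives $1-g_1=(1-q)(1-r)$ and $(1-g_2)/(1-g_1)=1+q+r$. Signals at 1 and 2 ML therefore fix $q$ and $r$ up to interchange. Repeating the measurement at a second growth temperature identifies $r$ as the value that does not change.

## IV. Conclusions

One Auger intensity, together with limits on the mean film thickness and the escape depth, gives a sharp upper bound on the mean dopant displacement for any kinetics and any roughness. For first-order kinetics and the wider class (iv), it also gives a sharp bound on the segregation length.

For the published RT data and $\lambda\ge0.30$ nm, the donors rise by less than 0.04 nm on average and at least 71% are buried in the doped plane. Under (iv) the segregation length is below 0.17 nm, or below 0.27 nm with simultaneous 15% errors in thickness and intensity. To my knowledge, both are lower than any value previously reported for P in Si. These results suggest that heating after RT deposition, rather than the deposition itself, limited the vertical confinement in these films.

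## References

[1] J. F. Nützel and G. Abstreiter, Phys. Rev. B **53**, 13551 (1996).

[2] L. Oberbeck, N. J. Curson, T. Hallam, M. Y. Simmons, R. G. Clark, and G. Bilger, arXiv:cond-mat/0307495 (2003).

[3] L. Oberbeck *et al.*, Appl. Phys. Lett. **85**, 1359 (2004), the journal version of Ref. [2]. The value 0.29 nm is quoted from memory and is used only for comparison.

[4] J. G. Keizer, S. Koelling, P. M. Koenraad, and M. Y. Simmons, ACS Nano **9**, 12537 (2015).

[5] P. Constantinou *et al.*, arXiv:2309.17413 (2023).

[6] X. Wang *et al.*, Nanoscale **10**, 4488 (2018); arXiv:1711.03612.

[7] See, for Ge in Si, D. J. Godbey and M. G. Ancona, Appl. Phys. Lett. **61**, 2217 (1992).

[8] C. S. Fadley, Prog. Solid State Chem. **11**, 265 (1976).

[9] P. J. Cumpson, J. Electron Spectrosc. Relat. Phenom. **73**, 25 (1995).

[10] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics* (Interscience, New York, 1966).

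[11] M. P. Seah, Surf. Interface Anal. **44**, 1353 (2012). The formula is used as reproduced in arXiv:2509.05748, Eq. (S5).

[12] H. I. Røst *et al.*, arXiv:2211.10096 (2022).
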